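\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathbb{E}}

\title{Osborne's Iteration Without Flows or Minimizers:\\
A Short Analysis of Matrix Balancing in $L_p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osborne's iteration rescales a square matrix, one row-column pair at a time,
until the rows have nearly the same norms as the corresponding columns.
Ostrovsky, Rabani, and Yousefi (2016) gave the first bounds on its rate of
convergence in $L_p$ for finite $p$. We give a short proof of their main
theorem, on the greedy order of balancing, in a stronger form. We also recover
their other bounds. Let $A$ be an $n\times n$ matrix with $m$ non-zero entries,
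and let $w$ be the sum of their magnitudes divided by the smallest one. In the
$L_1$ norm, to which the other $L_p$ norms reduce, we prove the following.
\begin{enumerate}
\item The greedy order reaches an $\eps$-balanced matrix in
$K=O(\min\{\eps^{-2}\log w,\ \eps^{-1}n^{3/2}+n^3\log w\})$ iterations and
$O(m+Kn)$ arithmetic operations. So does a random order, with probability
$9/10$.
\item The round-robin order needs
$O(\min\{\eps^{-2}\log w,\ \eps^{-1}n+n^2\log w\})$ rounds.
\item All three orders can be run on $O(\log(w/\eps))$-bit numbers.
\item On a certain $4\times4$ matrix every order needs $\Omega(1/\eps)$
iterations, which matches the first bound.
\end{enumerate}
The main step is to cut all gaps in a sorted vector down to length at most $1$
and apply $e^u\ge 1+u$.
\end{abstract}

\section{Introduction}

A square matrix is \emph{balanced} in a given norm if, for every $i$, its $i$th
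row and its $i$th column have equal norms. To balance a matrix $A$ is to find a
positive diagonal matrix $D$ for which $DAD^{-1}$ is balanced. This leaves the
eigenvalues unchanged and usually makes their computation more stable.
Osborne~\cite{osborne} proposed to visit the indices cyclically and equalize one
row-column pair at each visit. In the form given by Parlett and
Reinsch~\cite{parlett}, his iteration is a standard part of numerical software.

Kalantari, Khachiyan, and Shokoufandeh~\cite{kks} solved the $L_1$ problem in
polynomial time with the ellipsoid method. The first rate for the iteration
itself is due to Schulman and Sinclair~\cite{ss}, for a variant in $L_\infty$.
Ostrovsky, Rabani, and Yousefi~\cite{ory} then treated all finite $p$. Their
main result~\cite[Theorem~2]{ory} is that the greedy order produces an
$\eps$-balanced matrix (Definition~\ref{def:bal}) in
\begin{equation}\label{eq:ory}
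K=O\bigl(\min\{\eps^{-2}\log w,\ \eps^{-1}n^{3/2}\log(w/\eps)\}\bigr)
\end{equation}
iterations, using $O(m+Kn\log n)$ operations on $O(n\log w)$-bit numbers. They
also bound the round-robin order by $O(\eps^{-2}n\log w)$ rounds, analyze a
random order in low precision, and prove a lower bound of
$\Omega(1/\sqrt\eps)$ iterations.

The first term of~\eqref{eq:ory} is easy. For the second, one has to show that
a nearly balanced matrix has nearly the least sum of entries among all its
scalings, and two ways of doing so are in the literature. The proof
in~\cite{ory} completes the matrix to a circulation by adding arcs, removes the
cycles through the added arcs, decomposes the remainder into cycles, and applies
the arithmetic-geometric mean inequality to each. Altschuler and
Parrilo~\cite{ap} found the simplest route we know of. They take an optimal
scaling, bound its distance from the iterates by $d\log w$, where $d$ is the
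diameter of the graph of $A$, and use log-convexity of the objective. A
two-phase count then gives $O(n\eps^{-1}\min\{\eps^{-1},d\}\log w)$ greedy
iterations for a stricter, $L_1$, measure of imbalance. Cai, Altschuler, and
Diakonikolas~\cite{cad} use the same ingredients to bound the round-robin order
by $O(\eps^{-1}\min\{\eps^{-1},d\}\log w)$ rounds.

Our proof needs no flows, no optimal scaling, no bound on the iterates, and no
connectivity of the graph. It compares two arbitrary scalings through one
entrywise inequality (Lemma~\ref{lem:gap}), and it obtains both terms of the
bound from one integral (Lemma~\ref{lem:count}). The whole proof of the
iteration bound consists of Lemmas~\ref{lem:gain}--\ref{lem:count}, and no
outside result is used. It also gives more than~\eqref{eq:ory}: the coefficient
of $1/\eps$ contains no logarithm and does not depend on the entries of $A$.
(When $d\log w$ is much smaller than $n$, the diameter bounds
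of~\cite{ap,cad} can be better than ours.)

The round-robin and random orders need only their own versions of the
inequality for the progress of a step. Finite precision is handled for all
three orders at once, by rounding entries \emph{upward}. In particular the
greedy order works with short numbers; in~\cite{ory,ap,cad} it is listed as
needing $O(n\log w)$ bits.

Several ingredients are borrowed. Lemmas~\ref{lem:gain}
and~\ref{lem:progress}, and with them the first term of~\eqref{eq:ory}, are
essentially as in~\cite{ory}. The statement of Lemma~\ref{lem:gap} is also
from~\cite{ory}; our contribution is its proof. Replacing a scaling vector by
one of smaller spread is a familiar idea in matrix scaling (see, e.g.,
\cite[Lemma~3.3]{alow}), where it produces approximate minimizers whose size
depends on the entries and on the accuracy. Here the shortened vector only
supplies the coefficients of a linear lower bound, which is why its size can
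depend on $n$ alone. The logarithmic potential, and the use of square roots
(Hellinger distance) to measure imbalance, follow~\cite{ap}. Adding up the
progress of a whole round is the idea of~\cite{cad}. Counting steps by an
integral goes back at least to Karp, Upfal, and Wigderson~\cite{kuw}.

Sections~\ref{sec:prelim}--\ref{sec:lower} work in exact arithmetic. The claims
about precision are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The problem.}
We make the usual reductions. Signs are irrelevant and scaling does not change
the diagonal, so $A=(a_{ij})$ is taken to be non-negative with zero diagonal.
We assume that no row or column is zero, since otherwise the iteration is
undefined. (A balanceable matrix satisfies this once indices with a zero row
and a zero column are deleted.) Let $m$ be the number of non-zero entries,
$a_{\min}$ the least of them, and $w=\sum_{i,j}a_{ij}/a_{\min}$. Then
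$w\ge m\ge n\ge2$. We work in $L_1$. Balancing $A$ in $L_p$ amounts to
balancing $(a_{ij}^p)$ in $L_1$, which multiplies $\log w$ by at most $p$.

A \emph{scaling} of $A$ is a matrix $B=DAD^{-1}$, where $D$ is diagonal with
entries $d_1,\dots,d_n>0$. We write $r=(r_i)$ and $c=(c_i)$ for the row sums
and column sums of $B$, and $f=f(B)$ for the sum of all its entries.

\begin{definition}\label{def:bal}
For $q\in\{1,2\}$ let $\eta_q(B)=\|r-c\|_q/f(B)$. For $0<\eps\le1$, the matrix
$B$ is \emph{$\eps$-balanced} if $\eta_2(B)\le\eps$.
\end{definition}

This is the definition of~\cite{kks,ory}. Since
$\eta_2\le\eta_1\le\sqrt n\,\eta_2$, the condition $\eta_1\le\eps$ used
in~\cite{ap,cad} is stricter.

\paragraph{The algorithms.}
An iteration, or \emph{step}, at index $i$ multiplies $d_i$ by
$\sqrt{c_i/r_i}$. This multiplies row $i$ by that factor and divides column $i$
by it. All the algorithms start from $B=A$, and they differ only in the choice
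of $i$.

\begin{lemma}\label{lem:gain}
A step at $i$ lowers $f$ by $g_i=(\sqrt{r_i}-\sqrt{c_i})^2$.
\end{lemma}

\begin{proof}
Row $i$ and column $i$ share only a zero entry. Their sums both become
$\sqrt{r_ic_i}$, and no other entry changes.
\end{proof}

\paragraph{The potential.}
Let $f_*$ be the infimum of $f$ over all scalings. As no row is zero, the
digraph of non-zero entries contains a cycle. Scaling preserves the product of
the entries on this cycle, so one of them is always at least $a_{\min}$. Hence
$f_*\ge a_{\min}$, and the potential
\[
\phi(B)=\ln\bigl(f(B)/f_*\bigr)
\]
is non-negative and starts at $\phi(A)\le\ln w$. The following lemma is the
heart of the analysis.

\begin{lemma}\label{lem:gap}
Every scaling $B$ satisfies $f(B)-f_*\le\frac n2\|r-c\|_1$.
\end{lemma}

\begin{proof}
Any other scaling $B'$ has entries $b_{ij}e^{y_i-y_j}$ for some
$y\in\mathbb R^n$. Number the indices so that $y_1\le\dots\le y_n$, and shorten
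every gap longer than $1$ to length $1$:
\[
z_1=0,\qquad z_{k+1}=z_k+\min\{y_{k+1}-y_k,\,1\}.
\]
For any $i,j$ we have $z_i-z_j\le y_i-y_j$, unless $i<j$ and a gap between them
was shortened, in which case $z_i-z_j\le-1$. In either case
\[
e^{y_i-y_j}\ge1+z_i-z_j .
\]
Multiply by $b_{ij}$ and sum. Since $\sum_i(r_i-c_i)=0$ and $0\le z_i\le n$,
\[
f(B')-f(B)\ge\sum_i z_i(r_i-c_i)=\sum_i\Bigl(z_i-\frac n2\Bigr)(r_i-c_i)
\ge-\frac n2\|r-c\|_1. \qedhere
\]
\end{proof}

\section{Greedy Balancing}\label{sec:greedy}

The greedy order takes each step at an index that maximizes $g_i$. Our bounds
are stated in terms of
\[
T(N)=\min\bigl\{\eps^{-2}\ln w,\ \ 2\eps^{-1}N+N^2\ln w\bigr\}.
\]

\begin{theorem}\label{thm:greedy}
The greedy order reaches an $\eps$-balanced matrix after $K\le4T(n^{3/2})$
iterations, at a total cost of $O(m+Kn)$ arithmetic operations. Up to constant
factors, the same bounds hold on $O(\log(w/\eps))$-bit numbers.
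\end{theorem}

This implies~\eqref{eq:ory}, because $T(N)=O(\eps^{-1}N\log w)$: use the first
term of $T(N)$ if $\eps\ge1/N$, and the second otherwise. The word length is
within the $O(n\log w)$ bits of~\cite{ory} whenever
$\eps\ge w^{-O(n)}$.\footnote{For smaller $\eps$ some dependence of the word
length on $\eps$ has to be understood in~\cite{ory} as well. For the $2\times2$
matrix with $a_{12}=1$ and $a_{21}=2$, the ratio $d_1/d_2$ must be within
$O(\eps)$ of $\sqrt2$.}

We first relate the gains $g_i$ to the imbalance, and then count steps. Put
$p_i=(r_i+c_i)/(2f)$, so that $\sum_ip_i=1$.

\begin{lemma}\label{lem:progress}
Every scaling satisfies $\eta_2^2f\le4\sum_ip_ig_i$.
\end{lemma}

\begin{proof}
Sum over $i$ the inequality
\begin{equation}\label{eq:coord}
(r_i-c_i)^2=(\sqrt{r_i}+\sqrt{c_i})^2g_i\le2(r_i+c_i)g_i=4fp_ig_i ,
\end{equation}
and divide by $f$.
\end{proof}

\begin{lemma}\label{lem:count}
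Let $(\eta,N)$ be $(\eta_2,n^{3/2})$ or $(\eta_1,n)$, and let $\gamma>0$.
Suppose that $A=B_0,B_1,\dots,B_K$ are scalings such that, for all $t<K$,
\[
\eta(B_t)>\eps\qquad\text{and}\qquad
f(B_t)-f(B_{t+1})\ge\eta(B_t)^2f(B_t)/\gamma .
\]
Then $K\le\gamma\,T(N)$.
\end{lemma}

\begin{proof}
Write $\phi_t=\phi(B_t)$. Dividing Lemma~\ref{lem:gap} by $f(B_t)$ gives
$\frac N2\eta(B_t)\ge1-e^{-\phi_t}\ge\frac12\min\{\phi_t,1\}$. So for $t<K$,
\[
\eta(B_t)\ge h(\phi_t),\qquad\text{where }
h(s)=\max\bigl\{\eps,\ \min\{s,1\}/N\bigr\}.
\]
Since $h$ is non-decreasing and
$\phi_t-\phi_{t+1}\ge1-f(B_{t+1})/f(B_t)$,
\begin{equation}\label{eq:int}
\int_{\phi_{t+1}}^{\phi_t}\frac{ds}{h(s)^2}
\ \ge\ \frac{f(B_t)-f(B_{t+1})}{\eta(B_t)^2f(B_t)}\ \ge\ \frac1\gamma .
\end{equation}
Summing over $t$ gives $K\le\gamma\int_0^{\ln w}h(s)^{-2}\,ds$. The integrand
is at most $\eps^{-2}$. It is also at most $\min\{\eps^{-2},N^2/s^2\}+N^2$, and
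$\int_0^\infty\min\{\eps^{-2},N^2/s^2\}\,ds=2N/\eps$. Thus the integral is at
most $T(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
A greedy step lowers $f$ by $\max_ig_i\ge\sum_ip_ig_i\ge\eta_2^2f/4$, so
Lemma~\ref{lem:count} applies with $\gamma=4$. Computing $r$ and $c$ initially
costs $O(m)$. A step changes fewer than $2n$ entries, so updating $r$ and $c$,
testing $\eta_2\le\eps$, and scanning for the next index cost $O(n)$. (That no
priority queue is needed was noted in~\cite{ap}.) The claim about precision is
proved in Section~\ref{sec:proofs}.
\end{proof}

\section{Round-Robin Balancing}\label{sec:cyclic}

Osborne's own order proceeds in \emph{rounds}, each of which takes one step at
every index. The order may change from round to round. A round, followed by a
test of the imbalance, costs $O(m)$ operations. The next theorem
improves~\cite[Theorem~3]{ory} by a factor of $n$ or more. The bound given by
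the first term of $T(n)$ was proved earlier in~\cite{cad}, also with short
numbers.

\begin{theorem}\label{thm:cyclic}
The round-robin order reaches a matrix with $\eta_2\le\eta_1\le\eps$ after at
most $24T(n)$ rounds. Up to a constant factor, the same bound holds on
$O(\log(w/\eps))$-bit numbers.
\end{theorem}

We show that a round gains a constant fraction of $\sum_ig_i$. Let $\sqrt B$
denote the entrywise square root of $B$, so that $\sqrt{r_i}$ and $\sqrt{c_i}$
are the Euclidean lengths of its $i$th row and column. The \emph{movement} of a
step is the sum of the squared changes of the entries of $\sqrt B$.

\begin{lemma}\label{lem:round}
Suppose that each $d_i$ is multiplied once, in some order and by any positive
factor. Let $g_i$ be evaluated at the start and $g_i'$ just before the turn of
$i$, and let $M_i$ be the movement in that turn. Then
$\sum_ig_i\le3\sum_i(g_i'+M_i)$.
\end{lemma}

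\begin{proof}
Let $u_i$ and $v_i$ be the Euclidean distances by which row $i$ and column $i$
of $\sqrt B$ have moved before the turn of $i$. By the triangle inequality
$\sqrt{g_i}\le\sqrt{g_i'}+u_i+v_i$, so $g_i\le3(g_i'+u_i^2+v_i^2)$. Before the
turn of $i$, an entry $(i,j)$ or $(j,i)$ can change only in the turn of $j$,
and this change is counted for no other $i$. Hence
$\sum_i(u_i^2+v_i^2)\le\sum_jM_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
A step on a row and a column with sums $R$ and $C$ rescales two vectors, of
lengths $\sqrt R$ and $\sqrt C$, to the intermediate length $(RC)^{1/4}$. Its
movement is therefore
\begin{equation}\label{eq:move}
\bigl(\sqrt R-(RC)^{1/4}\bigr)^2+\bigl(\sqrt C-(RC)^{1/4}\bigr)^2
\le\bigl(\sqrt R-\sqrt C\bigr)^2 .
\end{equation}
Thus $M_i\le g_i'$, and by Lemma~\ref{lem:round} the round lowers $f$ by
$\sum_ig_i'\ge\frac16\sum_ig_i$. By~\eqref{eq:coord} and Cauchy--Schwarz,
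$\|r-c\|_1\le\sum_i\sqrt{4fp_ig_i}\le\sqrt{4f\sum_ig_i}$, that is,
\begin{equation}\label{eq:l1}
\eta_1^2f\le4\sum_ig_i .
\end{equation}
Now apply Lemma~\ref{lem:count}, with $\gamma=24$, to the matrices at the
starts of the rounds. For precision see Section~\ref{sec:proofs}.
\end{proof}

\section{Randomized Balancing}\label{sec:random}

The random order of~\cite{ory} takes each step at index $i$ with probability
$p_i$. We keep this sampling rule, but our low-precision version uses the
rounding of Section~\ref{sec:proofs} in place of theirs.

\begin{theorem}\label{thm:random}
With probability at least $9/10$, the random order reaches an $\eps$-balanced
matrix after $K\le40T(n^{3/2})$ iterations, at a total cost of $O(m+Kn)$
arithmetic operations. Up to constant factors, the same bounds hold on
$O(\log(w/\eps))$-bit numbers.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:count} has a version in expectation. Let $K$ be a stopping time,
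and suppose that $f$ never increases, that $\eta(B_t)>\eps$ for $t<K$, and that
the assumed decrease of $f$ holds in expectation given the past. Then the
integrals in~\eqref{eq:int} are non-negative, their sum is at most $T(N)$, and
each has conditional expectation at least $1/\gamma$ on the event $t<K$.
Therefore $\EE K=\sum_{t\ge0}\Pr[t<K]\le\gamma T(N)$.

By Lemma~\ref{lem:progress} this applies with $\gamma=4$, and Markov's
inequality gives the bound on $K$. A step costs $O(n)$ as before. For precision
see Section~\ref{sec:proofs}.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We use the example of~\cite{ory}, with a different constant, and improve its
lower bound from $\Omega(1/\sqrt\eps)$ to $\Omega(1/\eps)$. For
$\eps\le1/21$ let
\[
A=\begin{bmatrix}0&1&0&0\\ 1&0&20\eps&0\\ 0&\eps&0&1\\ 0&0&1&0\end{bmatrix}.
\]
Here $w\le5/\eps$, so by Theorem~\ref{thm:greedy} the greedy order needs
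$O(1/\eps)$ iterations.

\begin{theorem}\label{thm:lower}
Every order needs more than $1/(30\eps)$ iterations to make this matrix
$\eps$-balanced.
\end{theorem}

\begin{proof}
Let $\rho=\max_i\max\{d_i,1/d_i\}$, which is initially $1$. A step at $i$ sets
$d_i^2$ to $(\sum_ja_{ji}d_j)/(\sum_ja_{ij}/d_j)$. This is within a factor
$\rho^2$ of $\sum_ja_{ji}/\sum_ja_{ij}$, which in turn is within a factor
$1+20\eps$ of $1$. So a step multiplies $\rho$ by at most $e^{10\eps}$, and
$\rho\le e^{1/3}<\sqrt2$ during the first $1/(30\eps)$ steps. Throughout this
time $f\le f(A)\le5$ and
\[
\sqrt2\,\|r-c\|_2\ge(r_1-c_1)+(r_2-c_2)=b_{23}-b_{32}\ge10\eps-2\eps .
\]
Hence $\eta_2\ge8\eps/(5\sqrt2)>\eps$.
\end{proof}

\section{Proofs of the Precision Claims}\label{sec:proofs}

Normalize $a_{\min}=1$, so that $f\ge1$ for every scaling and $f(A)=w$. We may
assume that $\eps$ is a power of two. Let $\tau$ be the largest power of two
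not exceeding $\eps^2/(2000n)$.

\paragraph{The rounded iteration.}
The $d_i$ are stored in floating point, and $B=DAD^{-1}$ denotes the exact
scaling that they define. For each non-zero entry we store a fixed-point number
$\hat b_{ij}$ with
\[
b_{ij}\le\hat b_{ij}\le b_{ij}+\tau/n ,
\]
recomputed from $a_{ij},d_i,d_j$ whenever $d_i$ or $d_j$ changes. Hats denote
quantities formed from $(\hat b_{ij})$. The sums $\hat r_i,\hat c_i,\hat f$ are
maintained exactly, and they exceed $r_i,c_i,f$ by at most $\tau,\tau,n\tau$,
respectively. Indices are chosen using $\hat g_i$ or $\hat p_i$. A
\emph{rounded step} at $i$ does nothing if $\hat g_i<9\tau$. Otherwise it
multiplies $d_i$ by a factor $\lambda$ such that $\lambda^2$ is within a factor
$1+\tau/(2w)$ of $\hat c_i/\hat r_i$. The algorithm returns $D$ as soon as
$\hat\eta\le3\eps/4$. Here $\eta=\eta_1$ for the round-robin order, which is
tested between rounds, and $\eta=\eta_2$ for the other two.

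We will use the fact that
\begin{equation}\label{eq:sqrt}
\text{raising each of $R,C\ge0$ by at most $s$ changes }
|\sqrt R-\sqrt C|\text{ by at most }\sqrt s .
\end{equation}
This holds because each square root goes up by an amount in $[0,\sqrt s]$.

\begin{lemma}\label{lem:rounded}
If a rounded step at $i$ lowers $f$ by $G$ and has movement $M$, then
\[
G\ge0,\qquad g_i\le2G+16\tau,\qquad M\le G+4\tau .
\]
\end{lemma}

\begin{proof}
If the step does nothing, then $G=M=0$, and $\sqrt{g_i}\le4\sqrt\tau$
by~\eqref{eq:sqrt}. Suppose it does not. By induction $f\le w$, so
$\hat r_i,\hat c_i\le2w$. Raising one of these two numbers by at most $\tau$,
we obtain $R$ and $C$ with $\lambda=\sqrt{C/R}$ exactly. Thus $R-r_i$ and
$C-c_i$ lie in $[0,2\tau]$. Put $\sigma=(\sqrt R-\sqrt C)^2$.
By~\eqref{eq:sqrt}, $\sqrt\sigma\ge\sqrt{\hat g_i}-\sqrt\tau\ge2\sqrt\tau$ and
$g_i\le(\sqrt\sigma+\sqrt{2\tau})^2\le2\sigma+4\tau$. Since $r_i\le R$ and
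$c_i\le C$,
\[
G=r_i+c_i-\lambda r_i-c_i/\lambda\ \ge\ (R+C-4\tau)-2\sqrt{RC}
=\sigma-4\tau\ \ge\ 0 .
\]
For the same reason, $M=r_i(\lambda^{1/2}-1)^2+c_i(\lambda^{-1/2}-1)^2$ is at
most the left side of~\eqref{eq:move}, so $M\le\sigma$. The claims follow from
$\sigma\le G+4\tau$.
\end{proof}

\begin{proof}[Proof of the precision claims in
Theorems~\ref{thm:greedy}--\ref{thm:random}]
Let $G$ be the decrease of $f$ in one greedy step, in one random step, or in
one round. We apply Lemma~\ref{lem:rounded} in each case.
\begin{itemize}
\item If $i$ maximizes $\hat g_i$, then~\eqref{eq:sqrt} gives
$\sqrt{g_j}\le\sqrt{g_i}+2\sqrt\tau$ for all $j$. So
$\sum_jp_jg_j\le2g_i+8\tau\le4G+40\tau$.
\item For the random order, $\hat f\le2f$ gives $p_j\le2\hat p_j$. So
$\sum_jp_jg_j\le2\sum_j\hat p_jg_j\le4\,\EE G+32\tau$.
\item For a round, Lemma~\ref{lem:round} gives $\sum_jg_j\le9G+60n\tau$.
\end{itemize}
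By Lemma~\ref{lem:progress} and~\eqref{eq:l1}, in all three cases
\begin{equation}\label{eq:final}
\eta^2f\le36\,\EE G+240n\tau\le36\,\EE G+\eps^2/8 .
\end{equation}
Replacing $B$ by $(\hat b_{ij})$ changes the numerator and the denominator of
$\eta$ by at most $n\tau$ each. As $\eta\le2$ and $\hat f\ge1$, we get
$|\hat\eta-\eta|\le3n\tau\le\eps/4$. So the output satisfies $\eta\le\eps$, and
$\eta>\eps/2$ whenever the algorithm continues. In the latter case
$\eps^2/8\le\eta^2f/2$, and~\eqref{eq:final} gives $\EE G\ge\eta^2f/72$. Hence
Lemma~\ref{lem:count}, or its version in expectation, applies with $\gamma=72$
and with $\eps/2$ in place of $\eps$. This changes the bounds on the number of
steps by constant factors. We cut the random order off at ten times the
resulting bound on its expected length.

It remains to check the word length. The $\hat b_{ij}$ are at most $2w$ and can
be taken to be multiples of a fixed power of two of order $\tau/n$. Computing
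them, and updating $d_i$, requires relative accuracy of order $\tau/(nw)$, and
the input need only be read to that accuracy. Since $n\le w$, all of this takes
$O(\log(w/\eps))$ bits. Each of the $(w/\eps)^{O(1)}$ steps changes one $d_i$
by a factor of at most $(w/\eps)^{O(1)}$, so the floating-point exponents are
also that short. Comparisons involving $\hat g_i$ and $\hat\eta$ can be made
exactly by squaring away the roots, on numbers a constant factor longer.
Finally, a rounded step recomputes only the non-zero entries of one row and one
column, so the operation counts are unchanged.
\end{proof}

\end{document}
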